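\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{clm}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dc}{d_{\mathrm{conc}}}
\newcommand{\kf}{d_{\mathrm{KF}}}
\newcommand{\proh}{d_{\mathrm{P}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title[Boundedness in the concentration topology]{Boundedness of compact sets of metric measure spaces in the concentration topology}
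\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gromov, a set of metric measure spaces which is precompact for the box distance is bounded above in the Lipschitz order. We settle the corresponding problem for the observable distance. Every set of metric measure spaces which is compact for this distance has an upper bound in the completion, and the bound can be taken close to a given space if the set is close to it. Precompactness is not enough: we construct a Cauchy sequence of finite metric measure spaces which has no upper bound in the completion.
\end{abstract}

\maketitle

\section{Introduction}

Gromov~\cite{G} gave a partial order and two distances to the set $\cX$ of isomorphism classes of \emph{mm-spaces}, that is, of complete separable metric spaces carrying a Borel probability measure. In the \emph{Lipschitz order}, $Y\prec X$ means that some $1$-Lipschitz map $X\to Y$ pushes $\mu_X$ to $\mu_Y$. The \emph{box distance} $\Box$ compares the metrics of two spaces. The weaker \emph{observable distance} $\dc$ compares their $1$-Lipschitz functions. It induces the \emph{concentration topology}, in which the sequences converging to the one-point space $*$ are the L\'evy families.

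The space $(\cX,\dc)$ is not complete. Each point $\bar Z$ of its completion $\bX$ determines a \emph{pyramid} $\cP_{\bar Z}\subset\cX$, which consists of the mm-spaces lying below $\bar Z$. We write $\cY\prec\bar Z$ if $\cY\subset\cP_{\bar Z}$. Section~\ref{sec;pre} contains the definitions, for which we follow Shioya~\cite{S}.

We ask whether compactness for $\dc$ implies boundedness for $\prec$. The answer is given by two theorems.

\begin{thm}\label{thm;main}
If $\cY\subset\cX$ is compact in the concentration topology, then there exists $\bar Z\in\bX$ with $\cY\prec\bar Z$.

Moreover, for any $X\in\cX$ and $\ep>0$ there exists $\delta>0$ such that $\bar Z$ can be chosen with $\dc(X,\bar Z)\le\ep$ whenever $\dc(X,Y)<\delta$ for all $Y\in\cY$.
\end{thm}

\begin{thm}\label{thm;counter}
There exists a $\dc$-Cauchy sequence $\{Y_n\}_{n=1}^\infty$ of finite mm-spaces such that no $\bar Z\in\bX$ satisfies $\{Y_n\}_{n=1}^\infty\prec\bar Z$.
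\end{thm}

Thus a convergent sequence of mm-spaces is bounded if its limit is an mm-space, but it can be unbounded if its limit lies in $\bX\setminus\cX$. The model for our question is the following statement, for which Gromov outlined an argument and Kazukawa--Yokota supplied a full proof.

\begin{thm}[{\cite[3$\frac12$.15]{G}, \cite{KY1}}]\label{thm;G}
Every $\Box$-precompact subset of $\cX$ has an upper bound in $\cX$.
\end{thm}

In \cite{KY2}, they showed that the bound can be found inside any pyramid containing the set if the supports form a Gromov--Hausdorff precompact family, and they left open how far these results extend. We do not prescribe a pyramid here. Instead we pass to the topology in which concentration of measure takes place, where to our knowledge no such result was available.

The proofs in \cite{KY1,KY2} cover most of each space by a bounded number of sets of small diameter. This is already impossible for the unit spheres $S^n$, $n\ge1$. They form a L\'evy family which is not $\Box$-precompact and has no upper bound in $\cX$. This also shows that $\bX$ cannot be replaced with $\cX$ in Theorem~\ref{thm;main}.

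Gigli--Suzuki--Vincini~\cite{GSV} recently identified the points of $\bX$ with the extended mm-spaces whose $1$-Lipschitz functions form a compact set modulo constants. In their terms, Theorem~\ref{thm;main} provides one such space which maps onto every member of $\cY$ by a measure-preserving $1$-Lipschitz map. Theorem~\ref{thm;counter} says that no such space exists for $\{Y_n\}$.

The second part of Theorem~\ref{thm;main} implies that there is a universal L\'evy family of pyramids.

\begin{cor}\label{cor;main}
For any $X\in\cX$, there exist pyramids $\cQ_1,\cQ_2,\dots$ which converge weakly to $\cP_X$ and each of which contains a $\dc$-neighborhood of $X$. For $X=*$, a sequence of mm-spaces is a L\'evy family if and only if each $\cQ_k$ contains all but finitely many of its terms.
\end{cor}

For Theorem~\ref{thm;main}, we start from the picture of a concentrating sequence as a fibration with concentrated fibers, cf.~Funano--Shioya~\cite{FS}. We delete a small set so that the fibers, and also all pairs of fibers, satisfy an isoperimetric inequality of logistic type. The deletion is a variant of the trimming of expander graphs, e.g.~\cite{SW}. The inequality passes to $\ell^\infty$-products, a phenomenon which goes back to Bobkov~\cite{B} and Bobkov--Houdr\'e~\cite{BH}. This lets us couple arbitrarily many spaces at each scale with no loss.

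For Theorem~\ref{thm;counter}, we build a tower of Gaussian spaces in which the metric of each level depends on the next level through rapidly oscillating random functions. The tower converges by a variance estimate in the spirit of Chatterjee's theory of superconcentration~\cite{C}. The spaces $Y_n$ are obtained from its finite stages by deleting sets whose measures tend to $0$.

Section~\ref{sec;lem} contains the lemmas on which both proofs rest. We prove Theorem~\ref{thm;main} and Corollary~\ref{cor;main} in Section~\ref{sec;pf}, and Theorem~\ref{thm;counter} in Section~\ref{sec;counter}.

\section{Preliminaries}\label{sec;pre}

We identify an mm-space $X=(X,d_X,\mu_X)$ with the support of its measure. We denote by $B_s(A)$ the closed $s$-neighborhood of a set $A$, and by $\Lip_1(X)$ the set of $1$-Lipschitz functions on $X$. A finite product of metric spaces carries the maximum of the metrics of its factors, unless another metric is specified.

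The \emph{Ky Fan distance} $\kf(f,g)$ between functions on a probability space is the infimum of $\ep>0$ such that $|f-g|\le\ep$ outside a set of measure at most $\ep$. It satisfies $\kf(f,g)^2\le\|f-g\|_{L^1}$. We write $\cL_1(X)$ for the quotient of $(\Lip_1(X),\kf)$ by the addition of constants.

\begin{defn}
A \emph{parameter} of $X$ is a Borel map $[0,1]\to X$ which pushes the Lebesgue measure to $\mu_X$. The \emph{observable distance} $\dc(X,Y)$ is the infimum, over parameters $\varphi$ of $X$ and $\psi$ of $Y$, of the Hausdorff distance between $\varphi^*\Lip_1(X)$ and $\psi^*\Lip_1(Y)$ with respect to $\kf$.
\end{defn}

\begin{rem}\label{rem;dc}
Let $p:X\to Y$ be $1$-Lipschitz with $p_*\mu_X=\mu_Y$. If every $F\in\Lip_1(X)$ satisfies $\kf(F,G\circ p)\le\ep$ for some $G\in\Lip_1(Y)$, then $\dc(X,Y)\le\ep$. To see this, take $\psi=p\circ\varphi$.
\end{rem}

We need only the following facts about the box distance \cite[Chapters~4 and 5]{S}. The space $(\cX,\Box)$ is separable, we have $\dc\le\Box$, and
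\begin{equation}\label{ineq;BP}
\Box((X,\mu),(X,\nu))\le2\proh(\mu,\nu),
\end{equation}
where $\proh$ is the Prohorov distance.

\begin{defn}
A \emph{pyramid} is a nonempty $\Box$-closed subset of $\cX$ which is downward closed and upward directed for $\prec$. An example is $\cP_X:=\{Y:Y\prec X\}$. Pyramids $\cP_n$ \emph{converge weakly} to $\cP$ if $\Box(Y,\cP_n)\to0$ for $Y\in\cP$ and $\liminf_n\Box(Y,\cP_n)>0$ for $Y\notin\cP$. A pyramid $\cP$ is \emph{concentrated} if $\{\cL_1(X):X\in\cP\}$ is Gromov--Hausdorff precompact.
\end{defn}

It is immediate that inclusions between pyramids persist under weak limits.

\begin{thm}[{\cite[Theorems~6.22, 6.23, and 7.25]{S}}]\label{thm;S}
Weak convergence is induced by a metric $\rho$ which makes the set of pyramids compact. The map $X\mapsto\cP_X$ is a $1$-Lipschitz topological embedding of $(\cX,\dc)$. The image of its $1$-Lipschitz extension $\bX\ni\bar Z\mapsto\cP_{\bar Z}$ is the set of concentrated pyramids.
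\end{thm}

\section{Auxiliary lemmas}\label{sec;lem}

\begin{defn}
Let $\mu$ and $\nu$ be probability measures on a finite metric space $X$ and let $s\ge0$. We write $\mu\sim_s\nu$ if
\[
(1+\mu(A))(1+\nu(B))\le2\qquad\text{whenever } d_X(A,B)>s.
\]
\end{defn}

This relation is symmetric, and it becomes weaker as $s$ grows. It is equivalent to
\begin{equation}\label{ineq;Theta}
\nu(B_s(A))\ge\Theta(\mu(A))\quad\text{for all }A\subset X,\qquad\text{where }\Theta(p):=\frac{2p}{1+p}.
\end{equation}
Note that $\Theta$ doubles the odds $p/(1-p)$.

\begin{lem}\label{lem;tail}
\begin{enumerate}
\item If $\mu\sim_s\nu$ and $F\in\Lip_1(X)$, then any medians of $F$ with respect to $\mu$ and $\nu$ differ by at most $s$.
\item If $\mu\sim_s\mu$ and $s>0$, then $\mu(A)\mu(B)\le2^{1-d_X(A,B)/s}$ for all $A,B\subset X$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) failed, we would have two sets at distance greater than $s$ with $\mu(A),\nu(B)\ge1/2$. This is impossible because $(3/2)^2>2$.

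For (2), let $p:=\mu(A)$ and suppose that $d_X(A,B)>ks$ for an integer $k\ge0$. Applying \eqref{ineq;Theta} $k$ times gives $\mu(B)\le(1-p)/(1+(2^k-1)p)$, so that $p\,\mu(B)\le2^{-k}$. It remains to take the largest such $k$.
\end{proof}

The next lemma is a version, for two measures and for kernels, of the tensorization of uniform enlargement studied in \cite{B,BH}.

\begin{lem}\label{lem;product}
Let $X$ and $X'$ be finite metric spaces and let $\mu\sim_s\nu$ on $X$. For $x\in X$, let $\lambda_x$ and $\lambda'_x$ be probability measures on $X'$, and suppose that $\lambda_x\sim_t\lambda'_y$ whenever $d_X(x,y)\le s$. Then
\[
\mu(dx)\lambda_x(dx')\sim_{\max\{s,t\}}\nu(dx)\lambda'_x(dx')\qquad\text{on }X\times X'.
\]
In particular, if $\mu_i\sim_s\nu_i$ for $i=1,\dots,n$, then $\bigotimes_i\mu_i\sim_s\bigotimes_i\nu_i$.
\end{lem}

\begin{proof}
Let $A\subset X\times X'$ have sections $A_x\subset X'$. Put
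\[
f(x):=\lambda_x(A_x),\qquad \hat f(y):=\max_{d_X(x,y)\le s}f(x),\qquad\phi(p):=\mu(\{f>p\}).
\]
The set $E:=\{(p,q)\in[0,1]^2:q<\phi(p)\}$ has area $|E|=\int f\,d\mu$, which is the mass of $A$ for the first measure.

The section of $B_{\max\{s,t\}}(A)$ at $y$ contains $B_t(A_x)$ for all $x\in B_s(y)$, so its $\lambda'_y$-measure is at least $\Theta(\hat f(y))$. We also have $\{\hat f>p\}=B_s(\{f>p\})$. Hence the mass of $B_{\max\{s,t\}}(A)$ for the second measure is at least
\[
\int\Theta(\hat f)\,d\nu\ge\int_0^1\Theta'(p)\,\Theta(\phi(p))\,dp=|(\Theta\times\Theta)(E)|.
\]
It suffices to show that the right-hand side is at least $\Theta(|E|)$. We may assume that $0<|E|<1$.

The map $\Theta\times\Theta$ is the flow of the vector field $(p(1-p),q(1-q))$ at time $\log2$. Let $E_\tau$ be the image of $E$ at time $\tau$ and put $m(\tau):=|E_\tau|$. Then
\[
m'(\tau)=\int_{E_\tau}\bigl((1-2p)+(1-2q)\bigr)\,dp\,dq.
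\]
Since $\phi$ is nonincreasing, each horizontal or vertical section of $E_\tau$ is an interval starting at $0$. If its length is $\ell$, then $\int_0^\ell(1-2q)\,dq=\ell(1-\ell)$ is the variance of $1_{E_\tau}$ along that line. The subadditivity of the variance on a product space now gives $m'\ge\Var(1_{E_\tau})=m(1-m)$. Thus $\log(m/(1-m))$ grows at rate at least $1$, and $m(\log2)\ge\Theta(m(0))$.
\end{proof}

The following lemma turns information on large sets into information on all sets.

\begin{lem}\label{lem;trim}
Let $\nu_1,\dots,\nu_N$ be probability measures on a finite metric space $Y$. Let $s_{ab}=s_{ba}\ge0$ and $0<\eta\le1/(20N)$. Suppose that, for all $a$ and $b$,
\begin{equation}\label{ineq;large}
d_Y(A,B)\le s_{ab}\qquad\text{whenever }\nu_a(A)>\eta\text{ and }\nu_b(B)>\eta.
\end{equation}
Then there exist probability measures $\kappa_a\le\nu_a/(1-N\eta)$ with $\kappa_a\sim_{s_{ab}}\kappa_b$ for all $a$ and $b$.
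\end{lem}

\begin{proof}
Start with $Y_a:=Y$ and $A_{ab}:=\emptyset$. As long as there are $a$, $b$, and $A\subset Y_a$ with
\[
0<\nu_a(A)\le\eta\qquad\text{and}\qquad\nu_b(B_{s_{ab}}(A)\cap Y_b)<4\nu_a(A),
\]
we remove $A$ from $Y_a$ and add it to $A_{ab}$. This procedure stops because $Y$ is finite.

We claim that $\nu_a(A_{ab})\le\eta$ for all $a,b$ at every stage. If this holds before a step, then all these numbers are at most $2\eta$ after it. A point of $B_{s_{ab}}(A_{ab})$ lies either in $Y\setminus Y_b=\bigcup_cA_{bc}$ or in one of the sets $B_{s_{ab}}(A)\cap Y_b$ which occurred when $A_{ab}$ was enlarged. Therefore
\[
\nu_b(B_{s_{ab}}(A_{ab}))\le2N\eta+8\eta<1-\eta.
\]
Applying \eqref{ineq;large} to $A_{ab}$ and the complement of this neighborhood, we get $\nu_a(A_{ab})\le\eta$, as claimed.

At the end we have $\nu_a(Y_a)\ge1-N\eta\ge1/2$. Let $\kappa_a$ be the normalized restriction of $\nu_a$ to $Y_a$. Take $A\subset Y_a$ and $B\subset Y_b$ with $d_Y(A,B)>s_{ab}$. By \eqref{ineq;large} and symmetry, we may assume that $\nu_a(A)\le\eta$. Put $p:=\kappa_a(A)\le2\nu_a(A)$. Since the procedure has stopped, $\kappa_b(B)\le1-4\nu_a(A)\le1-2p$. Hence $(1+p)(1+\kappa_b(B))\le2(1-p^2)\le2$.
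\end{proof}

The next lemma is the place where we use that the points of $\cY$ in Theorem~\ref{thm;main} belong to $\cX$ and not merely to $\bX$.

\begin{lem}\label{lem;model}
For any $X\in\cX$ and $0<\ep\le1/2$, there exist $\delta\in(0,\ep]$ and a finite mm-space $W$ with $\dc(X,W)\le\ep$ and the following property. Every finite mm-space $Y$ with $\dc(X,Y)<\delta$ carries probability measures $\sigma$ and $\kappa_a$, $a\in W$, such that
\[
\mu_Y=(1-\ep)\sum_{a\in W}\mu_W(\{a\})\,\kappa_a+\ep\sigma
\qquad\text{and}\qquad
\kappa_a\sim_{d_W(a,b)+\ep}\kappa_b\quad\text{for }a,b\in W.
\]
\end{lem}

\begin{proof}
Take finitely many disjoint Borel sets in $X$ of positive measure and of diameter at most $\ep/4$, with total measure $m\ge1-\ep/4$. Let $W\subset X$ consist of one point from each set, and let $X_a$ be the set containing $a\in W$. Put $\mu_W(\{a\}):=\mu_X(X_a)/m$. Then $\proh(\mu_X,\mu_W)\le\ep/4$, and \eqref{ineq;BP} gives $\dc(X,W)\le\ep$. Put
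\[
N:=\#W,\qquad\eta:=\frac{\ep}{20N},\qquad\delta:=\eta\min_a\mu_X(X_a).
\]

Let $\dc(X,Y)<\delta$, and take parameters $\varphi$ of $X$ and $\psi$ of $Y$ for which the Hausdorff distance is less than $\delta$. Let $\nu_a$ be the image under $\psi$ of the normalized Lebesgue measure on $\varphi^{-1}(X_a)$. Then $\sum_a\mu_X(X_a)\nu_a\le\mu_Y$.

Suppose that $\nu_a(A)>\eta$ and $\nu_b(B)>\eta$, and put $F:=d_Y(\cdot,A)$. There exists $G\in\Lip_1(X)$ with $|F\circ\psi-G\circ\varphi|\le\delta$ outside a set of measure at most $\delta$. By the choice of $\delta$, we can pick $s\in\varphi^{-1}(X_a)\cap\psi^{-1}(A)$ and $t\in\varphi^{-1}(X_b)\cap\psi^{-1}(B)$ outside that set. Then
\[
d_Y(A,B)\le F(\psi(t))-F(\psi(s))\le d_X(\varphi(s),\varphi(t))+2\delta\le d_W(a,b)+\ep.
\]
Thus Lemma~\ref{lem;trim} applies with $s_{ab}:=d_W(a,b)+\ep$. Since $m(1-N\eta)\ge1-\ep$, the resulting measures satisfy $(1-\ep)\sum_a\mu_W(\{a\})\kappa_a\le\mu_Y$. The difference of the two sides defines $\ep\sigma$.
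\end{proof}

In Section~\ref{sec;counter} we use the following two properties of concentrated pyramids.

\begin{lem}\label{lem;conc}
Let $\cP$ be a concentrated pyramid.
\begin{enumerate}
\item There exists $R>0$ such that every finite $Z\in\cP$ carries a probability measure $\kappa\le2\mu_Z$ with $\kappa\sim_R\kappa$.
\item For any $g>0$ and $\theta\in(0,1)$, there exists an integer $J$ with the following property. If a finite $Z\in\cP$ is partitioned into classes with mutual distances at least $g$, then at most $J$ of the classes cover a set of measure at least $1-\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $\ep>0$, the cardinalities of the $\ep$-separated subsets of $\cL_1(Z)$ are bounded uniformly over $Z\in\cP$.

(1) Suppose that $\mu_Z(A),\mu_Z(B)>1/20$ and that $d_Z(A,B)\ge k$ for an integer $k\ge1$. The functions $(i/k)\min\{d_Z(\cdot,A),k\}$, $i=0,\dots,k$, are $1/20$-separated in $\cL_1(Z)$. Hence $k$ is uniformly bounded, and we apply Lemma~\ref{lem;trim} with $N=1$ and $\eta=1/20$.

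(2) Let $k$ be a power of $2$. Suppose that the classes of measure at most $\theta/(2k)$ have total measure at least $\theta$. Then we can form $k$ disjoint unions $A_1,\dots,A_k$ of classes, each of measure at least $\theta/(2k)$. For a Hadamard matrix $(e_{pi})$ of order $k$, the functions $F_p:=(g/2)\sum_ie_{pi}1_{A_i}$ are $1$-Lipschitz. If $p\ne p'$, then each of the sets $\{F_p=F_{p'}\}$ and $\{|F_p-F_{p'}|=g\}$ has measure at least $\theta/4$. So these $k$ functions are $\min\{\theta/4,g/2\}$-separated in $\cL_1(Z)$. This is impossible for some $k$ depending only on $\cP$, $g$, and $\theta$, and then $J:=\lceil2k/\theta\rceil$ works.
\end{proof}

\section{Proof of Theorem~\ref{thm;main}}\label{sec;pf}

\begin{proof}[Proof of Theorem~\ref{thm;main}]
We may assume that $\cY\neq\emptyset$. Fix $\ep_0\in(0,1/2]$. We choose inductively numbers $\ep_l>0$ and disjoint finite index sets $T_l$ for $l\ge0$. Each $t\in T_l$ comes with an mm-space $X_t$, and with $W_t$ and $\delta_t$ given by Lemma~\ref{lem;model} for $X_t$ and $\ep_l$. We require that the balls
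\[
U_t:=\{Y\in\cX:\dc(X_t,Y)<\delta_t\},\qquad t\in T_l,
\]
cover $\cY$.

The set $T_0$ exists by compactness. Given $T_l$, compactness also yields $\ep_{l+1}\le\ep_l/2$ such that every closed $\ep_{l+1}$-ball in $\cX$ centered in $\cY$ lies in $U_t$ for some $t\in T_l$. We then choose $T_{l+1}$ with $X_t\in\cY$ for all $t\in T_{l+1}$.

For each $t\in T_{l+1}$ we can fix a parent $p(t)\in T_l$ with $W_t\in U_{p(t)}$. Lemma~\ref{lem;model} gives probability measures $\sigma^t$ and $\kappa^t_a$, $a\in W_{p(t)}$, on $W_t$ with
\begin{equation}\label{eq;mix}
\mu_{W_t}=(1-\ep_l)\sum_a\mu_{W_{p(t)}}(\{a\})\,\kappa^t_a+\ep_l\sigma^t.
\end{equation}
Put $E_l:=\prod_{t\in T_l}W_t$. For $x\in E_l$, define the measure $K_x:=\bigotimes_{t\in T_{l+1}}\kappa^t_{x_{p(t)}}$ on $E_{l+1}$. By Lemmas~\ref{lem;model} and \ref{lem;product},
\begin{equation}\label{ineq;K}
K_x\sim_{d(x,y)+\ep_l}K_y\qquad\text{for }x,y\in E_l.
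\end{equation}

We define a Markov chain $\xi_l\in E_l$. The law of $\xi_0$ is $\bigotimes_{t\in T_0}\mu_{W_t}$. To pass from $\xi_l$ to $\xi_{l+1}$, we toss a single independent coin, which shows heads with probability $1-\ep_l$. On heads we draw $\xi_{l+1}$ from $K_{\xi_l}$, and on tails we draw it from $\bigotimes_{t\in T_{l+1}}\sigma^t$. By \eqref{eq;mix} and induction, the $t$-th coordinate of $\xi_l$ has law $\mu_{W_t}$.

Let $Z_l$ be the finite mm-space $E_0\times\dots\times E_l$ with the law of $(\xi_0,\dots,\xi_l)$. Then $W_t\prec Z_l\prec Z_{l+1}$ for $t\in T_l$.

\begin{clm}\label{cl;cauchy}
$\dc(Z_l,Z_j)\le10\,\ep_l\log_2(1/\ep_l)$ for all $l<j$.
\end{clm}

\begin{proof}
Let $H$ be the event that the coins numbered $l,\dots,j-1$ all show heads. It is independent of $(\xi_0,\dots,\xi_l)$ and has probability at least $1-2\ep_l$. Let $\lambda_z$ be the law of $(\xi_0,\dots,\xi_j)$ conditioned on $H$ and on $(\xi_0,\dots,\xi_l)=z$.

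We have $\delta_z\sim_{d(z,z')}\delta_{z'}$ for the Dirac measures at $z,z'\in Z_l$. We add the levels $l+1,\dots,j$ one at a time by Lemma~\ref{lem;product} and \eqref{ineq;K}. Since $\ep_l+\dots+\ep_{j-1}\le2\ep_l$, we obtain
\[
\lambda_z\sim_{d(z,z')+2\ep_l}\lambda_{z'}.
\]

Let $F\in\Lip_1(Z_j)$, extended to a $1$-Lipschitz function on $E_0\times\dots\times E_j$. Let $m(z)$ be a median of $F$ with respect to $\lambda_z$. By Lemma~\ref{lem;tail}(1), $|m(z)-m(z')|\le d(z,z')+2\ep_l$. Hence the $1$-Lipschitz function $G:=\min_{z'}\,(m(z')+d(\cdot,z'))$ on $Z_l$ satisfies $|G-m|\le2\ep_l$. By Lemma~\ref{lem;tail}(2),
\[
\lambda_z\bigl(\{|F-m(z)|\ge2\ep_l\log_2(1/\ep_l)\}\bigr)\le8\ep_l.
\]
Therefore $F$ differs from the pullback of $G$ by at most $4\ep_l\log_2(1/\ep_l)$ outside a set of measure at most $10\ep_l$. The claim follows from Remark~\ref{rem;dc}.
\end{proof}

By Claim~\ref{cl;cauchy}, $\{Z_l\}$ converges to some $\bar Z\in\bX$. The pyramids $\cP_{Z_l}$ increase and converge weakly to $\cP_{\bar Z}$, so they are all contained in it.

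Given $Y\in\cY$, take $t(l)\in T_l$ with $Y\in U_{t(l)}$. Then $\dc(Y,W_{t(l)})\le2\ep_l\to0$. Thus $\cP_Y$ is the weak limit of the pyramids $\cP_{W_{t(l)}}\subset\cP_{\bar Z}$, and $Y\in\cP_{\bar Z}$. This proves the first assertion.

For the second one, let $W$ and $\delta$ be given by Lemma~\ref{lem;model} for $X$ and $\ep_0$. If $\cY$ lies in the open $\delta$-ball about $X$, we can let $T_0$ consist of a single index $t$ with $X_t=X$. Then $Z_0=W$ and
\[
\dc(X,\bar Z)\le\ep_0+10\,\ep_0\log_2(1/\ep_0),
\]
which is at most $\ep$ if $\ep_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor;main}]
Take $\delta$ from Theorem~\ref{thm;main} for $X$ and $\ep=1/k$. Let $\{Y_i\}_{i=1}^\infty$ be $\Box$-dense in the open $\delta$-ball about $X$ for $\dc$. For each $m$ there exists $\bar Z_m\in\bX$ with $\{Y_1,\dots,Y_m\}\prec\bar Z_m$ and $\dc(X,\bar Z_m)\le1/k$. By Theorem~\ref{thm;S}, a subsequence of $\{\cP_{\bar Z_m}\}$ converges weakly to a pyramid $\cQ_k$ with $\rho(\cP_X,\cQ_k)\le1/k$. This pyramid contains every $Y_i$, and hence the whole ball.

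Let $X=*$. A L\'evy family eventually lies in each $\cQ_k$. Conversely, suppose that $\{X_n\}$ does so. Every weak limit point of $\{\cP_{X_n}\}$ is contained in all $\cQ_k$, and therefore equals $\cP_*$. So $X_n\to*$ by Theorem~\ref{thm;S}.
\end{proof}

\section{Proof of Theorem~\ref{thm;counter}}\label{sec;counter}

We first describe the argument. An upper bound couples many slightly different copies of a tower of spaces. Concentration forces a large group of copies to agree at some fixed level. We design the metric so that a large group of copies which stay close at level $l$ contains a large subgroup which stays close at level $l+1$. At the top level this is impossible, because different copies omit different balls.

In this section $C$ denotes an absolute constant, which may change from line to line, and $|\cdot|$ is the Euclidean norm.

\subsection{The construction}

Let $D_1$ be a sufficiently large integer. For $l\ge1$, put $D_{l+1}:=\lceil\exp(D_l^{20})\rceil$ and
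\[
n_l:=D_l^{50},\quad M_l:=\lfloor D_l^{1/4}\rfloor,\quad N_l:=D_{l+1}^{53},\quad r_l:=D_l^{-1/8},\quad\ep_l:=D_l^{-6}.
\]
Let $\gamma_l$ be the standard Gaussian measure on $\R^{n_l}$. Let $\Omega_l$ be a maximal $(1/n_l)$-separated subset of the shell $\{\sqrt{n_l}/2\le|a|\le2\sqrt{n_l}\}$. Take a Borel nearest-point map $q_l:\R^{n_l}\to\Omega_l$ and put $\mu_l:=(q_l)_*\gamma_l$. A volume comparison and the Gaussian concentration of $|a|$ give
\begin{equation}\label{ineq;net}
\#\Omega_l\le n_l^{2n_l},\qquad\int|a-q_l(a)|^2\,d\gamma_l(a)\le4n_l^{-2}.
\end{equation}
Any ball of radius $D_l+1$ has $\gamma_l$-measure at most $(e(D_l+1)^2/n_l)^{n_l/2}\le1/n_l$. Hence \eqref{ineq;net} and Chebyshev's inequality yield
\begin{equation}\label{ineq;mu}
\mu_l(B_{D_l}(a))\le\frac{2}{n_l},\qquad\mu_l(\{\langle u,\cdot\rangle>D_l\})\le\frac9{D_l^2}
\end{equation}
for all $a,u\in\R^{n_l}$ with $|u|\le2$.

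On a Euclidean space with standard Gaussian measure $\gamma$, we put
\[
Q_\tau g(x):=\int g(\sqrt{1-\tau}\,x+\sqrt\tau\,y)\,d\gamma(y),\qquad0\le\tau\le1.
\]
This is the Ornstein--Uhlenbeck semigroup at the time $s$ with $\tau=1-e^{-2s}$. The usual variance formula for this semigroup, e.g.~\cite{C}, reads
\begin{equation}\label{eq;var}
\Var_\gamma(F)=\int_0^1\!\!\int|Q_\tau\nabla F|^2\,d\gamma\,d\tau\qquad\text{for }F\in W^{1,2}(\gamma).
\end{equation}
For a family of nonnegative functions $g_v$ indexed by the unit vectors $v$ of some Euclidean space, we write
\[
[g_v]:=\int_0^1\!\!\int\sup_v\,(Q_\tau g_v)^2\,d\gamma\,d\tau.
\]

\begin{lem}\label{lem;random}
Fix $l$ and write $D:=D_l$, $N:=N_l$, $M:=M_{l+1}$, $n:=n_{l+1}$, $\gamma:=\gamma_{l+1}$, and $\beta:=e^{-80D^2}$. There exist vectors $u_1,\dots,u_N\in\R^{n_l}$ with $|u_i|\le2$ and smooth functions $h_1,\dots,h_N\in W^{1,2}(\gamma)$ on $\R^n$ with the following properties.
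\begin{enumerate}
\item If $a\in\Omega_l$, and if $b_1,\dots,b_M\in\Omega_{l+1}$ have mutual distances at least $M$, then at least $\beta N/4$ indices $i$ satisfy
\[
\langle u_i,a\rangle\ge6D\qquad\text{and}\qquad\max_ph_i(b_p)\ge D^9.
\]
\item $[\,\max_i|\partial_vh_i|\,]\le C$ and $[\,\max_i|\langle u_i,v\rangle h_i|\,]\le CD^{10}$.
\item $\int\max_i|h_i|\,d\gamma\le CD^{10}$ and $\int\max_i|h_i-h_i\circ q_{l+1}|\,d\gamma\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose all $u_i$ and $h_i$ independently at random. Each $u_i$ is a centered Gaussian vector with covariance $n_l^{-1}\mathrm{Id}$. Each $h_i$ is a centered Gaussian field with covariance $\exp(-|x-y|^2/(2M^2))$. Almost surely, $h_i$ is smooth and belongs to $W^{1,2}(\gamma)$. Put $\Lambda:=\log N\le54D^{20}$.

We have $|u_i|\le2$ with probability at least $1-e^{-n_l/2}$. Given such a $u_i$ and $k\ne i$, the probability of $|\langle u_i,u_k\rangle|>D^{-10}$ is at most $2\exp(-D^{30}/8)$. So, with probability at least $9/10$,
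\begin{equation}\label{ineq;orth}
|u_i|\le2\quad\text{and}\quad|\langle u_i,u_k\rangle|\le D^{-10}\qquad\text{for all }i\ne k.
\end{equation}

Fix $a$ and $b_1,\dots,b_M$ as in (1). The variance of $\langle u_i,a\rangle$ is at least $1/4$, so $\langle u_i,a\rangle\ge6D$ with probability at least $\beta$. Next, $\E(h_i(b_p)-h_i(b_{p'}))^2\ge3/4$ for $p\ne p'$. Sudakov's minoration \cite[Theorem~3.18]{LT} gives
\[
\E\max_ph_i(b_p)\ge C^{-1}\sqrt{\log M}\ge C^{-1}D^{10}.
\]
This maximum has variance at most $1$, so it is at least $D^9$ with probability at least $1/2$. By the Chernoff bound, (1) fails for the given points with probability at most $\exp(-\beta N/16)\le\exp(-D_{l+1}^{52}/16)$. By \eqref{ineq;net}, there are at most $\exp(D_{l+1}^{51})$ choices of the points. Thus (1) holds with probability at least $9/10$.

For (2) and (3), we use the following fact. If $G_1,\dots,G_J$ are centered Gaussian vectors in $\R^d$, not necessarily independent, with covariances at most $\sigma^2\mathrm{Id}$, then
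\begin{equation}\label{ineq;max}
\E\max_k|G_k|^2\le4\sigma^2(d+\log J).
\end{equation}
This follows from $\E\exp(|G_k|^2/(4\sigma^2))\le2^{d/2}$ and Jensen's inequality. Since $h_i(x)-h_i(y)$ has variance at most $|x-y|^2/M^2$, we see from \eqref{ineq;max} and \eqref{ineq;net} that the two integrals in (3) have expectations at most $CD^{10}$ and $C$.

Fix $x\in\R^n$ and $\tau\in(0,1)$. Let $x_1,\dots,x_m$ be independent Gaussian points with mean $\sqrt{1-\tau}\,x$ and covariance $\tau\,\mathrm{Id}$, independent of the fields. Put
\[
S_m:=\frac1{m^2}\sum_{p,p'}\exp\Bigl(-\frac{|x_p-x_{p'}|^2}{4M^2}\Bigr),\qquad\omega(\tau):=\Bigl(1+\frac{\tau}{M^2}\Bigr)^{-n/2}.
\]
Then
\begin{equation}\label{ineq;S}
\E S_m\le\frac1m+\omega(\tau),\qquad\int_0^1\omega(\tau)\,d\tau\le\frac{4M^2}n.
\end{equation}
Let $\E'$ denote the expectation over the points $x_p$ alone. Jensen's inequality gives
\begin{align*}
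\sup_v\bigl(Q_\tau\max_i|\partial_vh_i|\bigr)(x)^2
&\le\E'\sup_v\Bigl(\frac1m\sum_p\max_i|\partial_vh_i(x_p)|\Bigr)^2\\
&=\E'\max\Bigl|\frac1m\sum_p\pm\nabla h_{i_p}(x_p)\Bigr|^2,
\end{align*}
where the last maximum is over the $(2N)^m$ choices of the signs and of the indices $i_p$. For a unit vector $v$ and $z:=|y-y'|^2/M^2$, we have
\[
|\E\,\partial_vh_i(y)\,\partial_vh_i(y')|\le M^{-2}(1+z)e^{-z/2}\le2M^{-2}e^{-z/4}.
\]
So, for fixed points $x_p$, each vector in the last maximum is Gaussian with covariance at most $2M^{-2}S_m\mathrm{Id}$. We take $m:=\lceil n/\Lambda\rceil$, so that $m\log(2N)\le Cn$. Then \eqref{ineq;max} and \eqref{ineq;S} yield
\[
\E\,[\,\max_i|\partial_vh_i|\,]\le\frac{Cn}{M^2}\Bigl(\frac\Lambda n+\frac{4M^2}n\Bigr)\le C.
\]

For the second estimate in (2), put
\[
A:=\max_i\,(Q_\tau|h_i|)(x),\qquad B:=(Q_\tau\max_i|h_i|)(x).
\]
Given $v$, partition $\R^n$ into Borel sets $P_i$ such that $\max_k|\langle u_k,v\rangle h_k|$ is attained by $k=i$ on $P_i$. The numbers $c_i:=Q_\tau(1_{P_i}|h_i|)(x)$ satisfy $0\le c_i\le A$ and $\sum_ic_i\le B$. If \eqref{ineq;orth} holds, then for suitable signs
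\[
\bigl(Q_\tau\max_i|\langle u_i,v\rangle h_i|\bigr)(x)^2=\Bigl\langle\sum_i\pm c_iu_i,v\Bigr\rangle^2\le4AB+D^{-10}B^2.
\]
By \eqref{ineq;max}, $\E B^2\le C\Lambda$. As before, $A^2\le\E'\max|m^{-1}\sum_p\pm h_i(x_p)|^2$, where the maximum is now over $2^mN$ Gaussian variables of variance at most $S_m$. With $m:=\lceil\Lambda\rceil$ we get $\E A^2\le C(1+\Lambda\omega(\tau))$. Since $\Lambda M^2\le n$, the Cauchy--Schwarz inequality and \eqref{ineq;S} give
\[
\E\int_0^1\!\!\int(4AB+D^{-10}B^2)\,d\gamma\,d\tau\le C\sqrt\Lambda+CD^{-10}\Lambda\le CD^{10}.
\]

We have bounded the expectations of four nonnegative random variables. Each exceeds ten times its bound with probability at most $1/10$. Thus all our requirements hold simultaneously with positive probability.
\end{proof}

For each $l$, we fix such vectors and functions and denote them by $u_{l,i}$ and $h_{l,i}$. Put $\psi_l(s):=\min\{1,\max\{0,s-3D_l\}\}$. For $x=(a_1,\dots,a_j)\in\prod_{l\le j}\R^{n_l}$ and $l<j$, define
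\[
f_{l,i}(x):=\ep_l\,\psi_l(\langle u_{l,i},a_l\rangle)\,h_{l,i}(a_{l+1}).
\]
We equip this product with the metric
\[
d_j(x,x'):=\max\Bigl\{\max_{l\le j}r_l|a_l-a_l'|,\ \max_{l<j,\ i\le N_l}|f_{l,i}(x)-f_{l,i}(x')|\Bigr\},
\]
and consider the finite mm-space
\[
W_j:=\bigl(\Omega_1\times\dots\times\Omega_j,\ d_j,\ \mu_1\otimes\dots\otimes\mu_j\bigr).
\]
The projections $W_{j+1}\to W_j$ are $1$-Lipschitz and preserve the measures.

Let $\mathcal I_j$ be the set of all $D_j$-tuples of points of $\Omega_j$. For $c\in\mathcal I_j$, let $Y_{j,c}$ be the subspace of $W_j$ on which $a_j$ is at Euclidean distance greater than $D_j$ from every entry of $c$. We give it the normalized restriction of the measure. By \eqref{ineq;mu}, the deleted set has measure at most $1/D_j$. Hence \eqref{ineq;BP} gives
\begin{equation}\label{ineq;YW}
\dc(Y_{j,c},W_j)\le\Box(Y_{j,c},W_j)\le2/D_j.
\end{equation}
We let $\{Y_n\}_{n=1}^\infty$ enumerate all the spaces $Y_{j,c}$ in the order of increasing $j$.

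\subsection{The sequence is Cauchy}

\begin{lem}\label{lem;condvar}
Let $l<j$ and $F\in\Lip_1(W_j)$, and let $G$ be the conditional expectation of $F$ given $(a_1,\dots,a_l)$. Then $\|F-G\|_{L^1}\le C/D_l$ and $\max G-\min G\le\diam W_{l+1}$.
\end{lem}

\begin{proof}
If $x,x'\in W_j$ agree at all levels above $l$, then $d_j(x,x')$ equals the distance between their projections to $W_{l+1}$. This gives the second assertion.

Extend $F$ to a bounded function on $\prod_{k\le j}\R^{n_k}$ which is $1$-Lipschitz for $d_j$. Fix $a_1,\dots,a_l$, and regard $F$ as a function of $(a_{l+1},\dots,a_j)$ with the Gaussian measure $\gamma:=\gamma_{l+1}\otimes\dots\otimes\gamma_j$. It is locally Lipschitz for the Euclidean metric. At each point of differentiability, for $l<k\le j$ and every unit vector $v\in\R^{n_k}$, the definition of $d_j$ gives
\[
|\langle\nabla_{a_k}F,v\rangle|\le r_k+\ep_{k-1}\max_i|\partial_vh_{k-1,i}(a_k)|+\ep_k\max_i|\langle u_{k,i},v\rangle h_{k,i}(a_{k+1})|.
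\]
The last term is absent if $k=j$. In particular, $F\in W^{1,2}(\gamma)$. We apply $Q_\tau$ to this inequality and only then take the supremum over $v$, which bounds $|Q_\tau\nabla_{a_k}F|$. By \eqref{eq;var} and Lemma~\ref{lem;random}(2),
\[
\Var_\gamma(F)\le C\sum_{k>l}\bigl(r_k^2+\ep_{k-1}^2+\ep_k^2D_k^{10}\bigr)\le CD_l^{-2}.
\]

Let $\hat x$ be obtained from $x$ by replacing $a_k$ with $q_k(a_k)$ for all $k>l$, and put $\Delta_k:=|a_k-q_k(a_k)|$. Then $|F(x)-F(\hat x)|\le d_j(x,\hat x)$, which is at most
\[
\sum_{k=l+1}^j\Bigl(r_k\Delta_k+\ep_{k-1}\max_i|h_{k-1,i}(a_k)-h_{k-1,i}(q_k(a_k))|+2\ep_k\Delta_k\max_i|h_{k,i}(a_{k+1})|\Bigr),
\]
with the same convention for $k=j$. By \eqref{ineq;net} and Lemma~\ref{lem;random}(3), the integral of this sum against $\gamma$ is at most $C/D_l$. Therefore $F(\hat x)$ is within $C/D_l$ of a constant in $L^1(\gamma)$, and hence within $C/D_l$ of its own mean $G(a_1,\dots,a_l)$. The bound is uniform in $a_1,\dots,a_l$, and the lemma follows.
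\end{proof}

We regard the sets $\Lip_1(W_j)$ as an increasing sequence of subsets of $L^1(\bigotimes_{l\ge1}\mu_l)$. By Lemma~\ref{lem;condvar}, their union is totally bounded modulo constants. Any finite net of the union lies in a single $\Lip_1(W_j)$. So $\{W_j\}$ is $\dc$-Cauchy by Remark~\ref{rem;dc}, and $\{Y_n\}$ is $\dc$-Cauchy by \eqref{ineq;YW}.

\subsection{The sequence has no upper bound}

By Theorem~\ref{thm;S}, it remains to show that no concentrated pyramid contains all $Y_{j,c}$. Suppose that $\cP$ is such a pyramid, and take $R$ from Lemma~\ref{lem;conc}(1). We fix $l_0$ so large, depending only on $R$, that the numerical inequalities below hold at all levels $l\ge l_0$. Let $J$ be given by Lemma~\ref{lem;conc}(2) for $g:=r_{l_0}/n_{l_0}$ and $\theta:=1/20$, and put
\[
\theta_0:=(\#\Omega_{l_0})^{-J}.
\]

Now let $j>l_0$. The finitely many spaces $Y_{j,c}$, $c\in\mathcal I_j$, have a common upper bound $Z\in\cP$. Replacing $Z$ with its image in $\prod_cY_{j,c}$, we may assume that $Z$ is finite. For $z\in Z$, let $x^c(z)=(a_1^c(z),\dots,a_j^c(z))$ be its image in $Y_{j,c}$.

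Take $\kappa\le2\mu_Z$ with $\kappa\sim_R\kappa$. Under $\kappa$, the law of each $a^c_l$ is at most $4\mu_l$. By Lemma~\ref{lem;tail}(2),
\begin{equation}\label{ineq;T}
\kappa(A)\kappa(B)\le2^{1-d_Z(A,B)/R}\qquad\text{for }A,B\subset Z.
\end{equation}
We measure subsets of $\mathcal I_j=\Omega_j^{D_j}$ by the probability measure $w:=\mu_j^{\otimes D_j}$.

\begin{clm}\label{cl;close}
For each $l$ with $l_0\le l\le j$, there exist $I_l\subset\mathcal I_j$ and $o_l\in\mathcal I_j$ such that
\[
w(I_l)\ge\theta_0\prod_{k=l_0+1}^l\frac1{2M_k}
\qquad\text{and}\qquad
\kappa\Bigl(\Bigl\{\max_{c\in I_l}|a_l^c-a_l^{o_l}|\le D_l\Bigr\}\Bigr)\ge\frac9{10}.
\]
\end{clm}

\begin{proof}
Partition $Z$ according to the value of $(a^c_{l_0})_{c\in\mathcal I_j}$. The classes have mutual distances at least $g$. So at most $J$ of them cover a set of $\mu_Z$-measure at least $19/20$, and hence of $\kappa$-measure at least $9/10$. Each $c$ defines a map from the set of these classes to $\Omega_{l_0}$. Some set $I_{l_0}$ with $w(I_{l_0})\ge\theta_0$ consists of indices defining the same map. With any $o_{l_0}\in I_{l_0}$, this proves the claim for $l=l_0$.

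Suppose that the claim holds for some $l<j$, and let $G\subset Z$ be the set appearing in it. Write $D:=D_l$, $M:=M_{l+1}$, $r:=r_{l+1}$, and $b^c:=a^c_{l+1}$. Let $E$ be the set of $z\in Z$ for which $\{b^c(z):c\in I_l\}$ contains $M$ points with mutual distances at least $M$.

We first show that $E$ is small. For $i\le N_l$, the function
\[
F_i(z):=\max_{c\in I_l}f_{l,i}(x^c(z))
\]
is $1$-Lipschitz on $Z$. On $G$, we have $|\langle u_{l,i},a^c_l-a_l^{o_l}\rangle|\le2D$ for all $c\in I_l$. Therefore $F_i=0$ on $G\cap\{\langle u_{l,i},a_l^{o_l}\rangle\le D\}$. By \eqref{ineq;mu}, this set has $\kappa$-measure at least $9/10-36/D^2\ge1/2$. Hence \eqref{ineq;T} gives
\[
\kappa(\{F_i\ge D^3\})\le4\cdot2^{-D^3/R}\qquad\text{for every }i.
\]

On the other hand, let $z\in G\cap E$. We apply Lemma~\ref{lem;random}(1) to $a_l^{o_l}(z)$ and to $M$ separated points among the $b^c(z)$. For each of the indices $i$ it provides, $\psi_l(\langle u_{l,i},a^c_l(z)\rangle)=1$ for all $c\in I_l$, and so $F_i(z)\ge\ep_lD^9=D^3$. These indices make up a proportion at least $e^{-80D^2}/4$ of all indices. Averaging over $i$, we obtain
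\[
\kappa(G\cap E)\le16\,e^{80D^2}\,2^{-D^3/R}\le\frac1{10}.
\]
Thus $\kappa(Z\setminus E)\ge4/5$.

Next we choose $I_{l+1}$. Let $\bar w$ be the normalized restriction of $w$ to $I_l$. For $z\notin E$, we can split $I_l$ into fewer than $M$ parts, on each of which the points $b^c(z)$ form a set of diameter less than $2M$. The parts of $\bar w$-measure at least $1/(2M)$ have total measure at least $1/2$. By Fubini's theorem, there exist $o\in I_l$ and $E_1\subset Z\setminus E$ with $\kappa(E_1)\ge2/5$ such that
\[
\bar w(\{c:|b^c(z)-b^o(z)|<2M\})\ge\frac1{2M}\qquad\text{for }z\in E_1.
\]

For $z\in E_1$, the distances $|b^c(z)-b^o(z)|$ coming from one part meet at most two of the intervals $[2Ms,2M(s+1))$, $s=1,\dots,2M$. So one of these intervals is met by no part. Hence there exist $s\in\{1,\dots,2M\}$ and $E_2\subset E_1$ with $\kappa(E_2)\ge1/(5M)$ such that the $s$-th interval is missed for every $z\in E_2$. For $z\in E_2$, put
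\[
I(z):=\{c\in I_l:|b^c(z)-b^o(z)|<2Ms\},
\]
so that $\bar w(I(z))\ge1/(2M)$.

The functions $|b^c-b^o|$ are $(2/r)$-Lipschitz on $Z$. Therefore $d_Z(z,z')\ge rM$ whenever $z,z'\in E_2$ and $I(z)\ne I(z')$. If every level set of $I(\cdot)$ had measure at most $\kappa(E_2)/3$, we could group the level sets into two sets, each of measure at least $1/(15M)$. This would contradict \eqref{ineq;T}, because $rM\ge D_{l+1}^{1/8}/2$ and hence $(15M)^{-2}>2^{1-rM/R}$. So $I(\cdot)$ takes a constant value $I_{l+1}$ on a set $E_3\subset E_2$ with $\kappa(E_3)\ge1/(15M)$. We put $o_{l+1}:=o$, and note that $w(I_{l+1})\ge w(I_l)/(2M)$.

The function $\Phi:=\max_{c\in I_{l+1}}|b^c-b^o|$ is $(2/r)$-Lipschitz, and $\Phi<4M^2\le4\sqrt{D_{l+1}}$ on $E_3$. Thus $\{\Phi>D_{l+1}\}$ is at distance at least $\sqrt{D_{l+1}}$ from $E_3$. By \eqref{ineq;T},
\[
\kappa(\{\Phi>D_{l+1}\})\le30M\cdot2^{-\sqrt{D_{l+1}}/R}\le\frac1{10}.
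\]
This proves the claim for $l+1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm;counter}]
We apply Claim~\ref{cl;close} with $l=j$. Since $\prod_{k\le j}2M_k\le D_j$, we have $w(I_j)\ge\theta_0/D_j$. Let $V\subset\Omega_j$ be the set of points which occur as an entry of some $c\in I_j$. Then $I_j\subset V^{D_j}$, and so
\[
\mu_j(V)\ge(\theta_0/D_j)^{1/D_j}.
\]
The number $\theta_0$ does not depend on $j$, so the right-hand side tends to $1$ as $j\to\infty$. For large $j$ we get
\[
\kappa(\{a_j^{o_j}\in V\})\ge1-4(1-\mu_j(V))>\frac1{10}.
\]
Hence there exists $z\in Z$ such that $a_j^{o_j}(z)\in V$ and $|a_j^c(z)-a_j^{o_j}(z)|\le D_j$ for all $c\in I_j$. Choose $c\in I_j$ which has $a_j^{o_j}(z)$ as an entry. Then $x^c(z)\in Y_{j,c}$ forces $|a_j^c(z)-a_j^{o_j}(z)|>D_j$, which is a contradiction.
\end{proof}

\begin{rem}
The sequence $\{W_j\}$ is increasing, and hence it is bounded by its own limit in $\bX$. In view of \eqref{ineq;YW}, boundedness in $\bX$ can therefore be destroyed by perturbations which tend to $0$ even in the box distance. Theorem~\ref{thm;main} shows that this cannot happen to a sequence whose limit is an mm-space.
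\end{rem}

\end{document}
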